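\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\supp}{supp}

\title{Split members of pencils of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A pencil of plane curves of degree at least two with irreducible general member contains at most four unions of lines. We study the corresponding problem for unions of curves of degree at most $k$, on an arbitrary smooth complex projective surface. We prove that a pencil of sufficiently large degree has at most six such members, whatever its base locus, and that six is attained in arbitrarily large degree on every surface once $k$ is large enough. In the plane, $k=4$ suffices. This gives the optimal universal threshold in a finiteness theorem of Cogolludo and Libgober and removes its hypotheses on singularities. Our examples also yield pencils of every degree with four conic-line members, and pencils of infinitely many degrees $d$ with total order of reducibility at least $7(d-1)/2$.
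\end{abstract}

\maketitle

\section{Introduction}

\noindent Fix a smooth complex projective surface $V$, a very ample divisor $H$, and an integer $k\geq 1$. Degrees are measured with respect to $H$. Call a curve \emph{$k$-split} if each of its irreducible components has degree at most $k$. This paper concerns the following question:
\begin{equation}\label{eq:problem}
\textit{How many $k$-split members can a pencil of large degree on $V$ have?}\tag{Problem 1}
\end{equation}
Here a pencil has no fixed components and its general member is irreducible. The Fermat pencils $\langle x^d-y^d,\,y^d-z^d\rangle$ show that three members are possible in the plane for every $k$. Yuzvinsky proved that at most four are possible when $V=\bbP^2$ and $k=1$ \cite{Yuz}. Without a restriction on the components there is no absolute bound: Ruppert found pencils of degree $d$ with $3(d-1)$ reducible members \cite{Rup}.

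Cogolludo and Libgober were led to \ref{eq:problem} by the study of free quotients of fundamental groups of curve complements \cite{CL}. Assume that $V$ is simply connected, that the split members are reduced, and that their components meet only in ordinary multiple points. They show that, outside finitely many families, there are at most ten split members, and at most six if $V=\bbP^2$; see also \cite[\S2]{Lib}. Libgober lowered the bound to six for transversal pencils of large degree on scrolls \cite[\S3]{Lib}. Suluyer made the bound six explicit for plane pencils of degree $d$ with $d^2$ distinct base points \cite{Sul}.

These results do not treat general base loci, and they leave a gap between three and six in the plane, and between three and ten on other surfaces. Libgober asks for precise information in this range in \cite[\S3]{Lib}, where the infinite family given has three split members. We know of no earlier infinite family with five or six.

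Our main result, Theorem \ref{thm:main}, says that the answer to \ref{eq:problem} is \emph{at most six for every $V$ and $k$, and exactly six whenever $k\geq 4H^2$}. The surface need not be simply connected, the members need not be reduced, and the base locus is arbitrary. In the plane, we construct pencils with $d^2$ distinct base points and
\begin{itemize}
\item four $2$-split members, for every degree $d$;
\item five $3$-split members, for every $d$ of the form $a^2+ab+b^2$;
\item six $4$-split members, for every $d$ of the form $a^2+b^2$.
\end{itemize}

In Section \ref{sec:background} we resolve the base points of a pencil and compare Euler characteristics, as in \cite{Vis,LY,CL}. For a general base locus this comparison does not exclude seven split members. It shows only that the genus of such a pencil is at most linear in its degree (Proposition \ref{prop:euler}).

In Section \ref{sec:lower} we construct the examples (Theorem \ref{thm:examples}). They are the pencils $\varphi(x)\varphi(y)=\lambda$ on $\bbP^2=\mathrm{Sym}^2\,\bbP^1$, where $\varphi$ is induced by an isogeny of elliptic curves.

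In Section \ref{sec:sunflowers} we study pencils whose genus is at most linear in the degree. We find linearly many components of one member whose sets of base points form a sunflower. In Section \ref{sec:upper} we blow up the kernel of this sunflower and show that two other split members would meet in too many points. This bounds the degree and completes the proof of Theorem \ref{thm:main}.

Section \ref{sec:conclusion} gives consequences for fundamental groups, for hypersurfaces, and for the total order of reducibility. It also states what remains open for small $k$.

\begin{remark}
The maps $\varphi$ are Latt\`es maps and their analogues for isogenies \cite{Mil}. Their symmetric products are familiar in complex dynamics from a construction of Ueda \cite{Ued}, and the conics in our examples are those of Poncelet's porism. Lemma \ref{lem:sunflower} is a version for integer vectors of Deza's theorem on equidistant set systems \cite{Dez}. We prove everything we need about these objects.
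\end{remark}

\section{Background on Pencils and Their Fibers}\label{sec:background}

Write $\deg C=H\cdot C$ for a divisor $C$ on $V$. A \emph{pencil} $L=\{D_t\}_{t\in\bbP^1}$ is a line in a complete linear system $|D|$ that has no fixed components and whose general member is reduced and irreducible. Its \emph{degree} is $d=\deg D$. The components of a $k$-split member may have any multiplicities.

\begin{definition}
Let $s_k(V)$ be the supremum of the integers $s$ for which $V$ carries pencils of arbitrarily large degree with at least $s$ members that are $k$-split.
\end{definition}

The irreducible curves of degree at most $k$ on $V$ form a bounded family. We may therefore fix an integer $\beta\geq k$, depending only on $(V,H,k)$, with the following properties.
\begin{itemize}
\item These curves lie in at most $\beta$ numerical classes.
\item Any two of them, possibly equal, satisfy $C\cdot C'\leq\beta$, $|K_V\cdot C|\leq\beta$ and $p_a(C)\leq\beta$.
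\item The topological Euler characteristic $e(V)$ and the genus of a smooth curve in $|H|$ are at most $\beta$.
\end{itemize}
For the plane, one may take $\beta=3k^2$.

Given a pencil $L$, let $\sigma\colon X\to V$ be obtained by successively blowing up base points until none remain. Let $\calB$ be the set of these points, including the infinitely near ones. For $p\in\calB$, let $m_p\geq1$ be the multiplicity of the general member at $p$, and let $E_p$ be the total transform on $X$ of the exceptional curve of $p$. Thus $E_p^2=-1$ and $E_p\cdot E_q=0$ for $p\neq q$. The pencil defines a morphism $X\to\bbP^1$ with connected fibers $F_t$, and
\[
F_t\sim\sigma^*D-\sum_p m_pE_p,\qquad K_X\sim\sigma^*K_V+\sum_pE_p.
\]
The \emph{genus} $g$ of $L$ is the genus of a general fiber. By adjunction,
\begin{equation}\label{eq:genus}
2g-2=K_X\cdot F_t=K_V\cdot D+M,\qquad\text{where } M=\sum_{p\in\calB}m_p.
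\end{equation}

An irreducible curve $C\subset V$ has a \emph{multiplicity vector} $v(C)\in\bbZ^{\calB}$, defined by writing its strict transform as $\wt C=\sigma^*C-\sum_p v_p(C)E_p$. Its entries satisfy $0\leq v_p(C)\leq\deg C$. With the standard inner product on $\bbZ^\calB$,
\begin{equation}\label{eq:noether}
\wt C\cdot\wt C'=C\cdot C'-v(C)\cdot v(C').
\end{equation}
The fiber $F_t$ consists of the strict transforms of the components of $D_t$, with the same multiplicities, and possibly some smooth rational curves contracted by $\sigma$.

We use three standard facts about such fibrations \cite[III.8 and III.11]{BHPV}. First, $h^1(\calO_{F_t})=g$ for every $t$. Second,
\begin{equation}\label{eq:euler}
\sum_{t\in\bbP^1}\mu_t=e(X)-2(2-2g),\qquad\text{where }\mu_t=e(F_t)-(2-2g).
\end{equation}
Third, by Zariski's Lemma, a divisor supported on a fiber has nonpositive self-intersection, and each component of a fiber with at least two components has negative self-intersection.

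\begin{proposition}\label{prop:euler}
Let $L$ be a pencil of degree $d$ and genus $g$.
\begin{enumerate}
\item If $L$ has a $k$-split member, then $M\leq 2g+\beta d$.
\item If $L$ has seven $k$-split members, then $g\leq9\beta d$.
\end{enumerate}
\end{proposition}

\begin{proof}
\noindent\underline{Part (1)}: A $k$-split member is a sum of at most $d$ irreducible curves of degree at most $k$. Hence $|K_V\cdot D|\leq\beta d$, and \eqref{eq:genus} gives the claim.

\noindent\underline{Part (2)}: Let $Z$ be the reduction of a fiber $F_t$. Let $n$ be its number of components and $a_t$ the sum of their geometric genera. Write $b_x$ for the number of branches of $Z$ at $x$, and put $\ell=\sum_x(b_x-1)-n+1\geq0$. Comparing $Z$ with its normalization gives
\[
e(Z)=n+1-2a_t-\ell,\qquad h^1(\calO_Z)\geq a_t+\ell,
\]
where the inequality holds because the delta invariant at $x$ is at least $b_x-1$. Since $h^1(\calO_Z)\leq h^1(\calO_{F_t})=g$, we obtain
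\[
\mu_t=(n-1)+(g-a_t)+(g-a_t-\ell)\geq g-a_t\geq0
\]
for every $t$. If $D_t$ is $k$-split, then $a_t\leq\beta d$. Also $e(X)=e(V)+|\calB|\leq\beta+M$. Now \eqref{eq:euler} and part (1) give
\[
7(g-\beta d)\leq\beta+M+4g\leq6g+2\beta d.\qedhere
\]
\end{proof}

A plane pencil with $d^2$ distinct base points has genus $\binom{d-1}{2}$, so in that case Proposition \ref{prop:euler} already bounds $d$. In general, base points of high multiplicity can make the genus small, and another argument is needed. It starts from the fact that three split members cannot all have few components.

\begin{lemma}\label{lem:many}
Suppose $d\geq8\beta$. Among any three $k$-split members of a pencil of degree $d$, one has at least $d/(4k)$ distinct components.
\end{lemma}

\begin{proof}
Let $\Gamma\in|H|$ be a smooth curve avoiding the base points. The pencil restricts to a morphism $\Gamma\to\bbP^1$ of degree $d$. If the three members have $n_1,n_2,n_3$ components, the corresponding fibers of this morphism have at most $kn_1,kn_2,kn_3$ points. The Riemann--Hurwitz formula gives
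\[
3d-k(n_1+n_2+n_3)\leq2d+2g(\Gamma)-2\leq2d+2\beta.
\]
Therefore $n_1+n_2+n_3\geq(d-2\beta)/k\geq3d/(4k)$.
\end{proof}

\section{The number of split members: a lower bound}\label{sec:lower}

Let $r\in\{2,3\}$. Let $E'$ and $E$ be elliptic curves on which the group of $r$-th roots of unity acts faithfully by group automorphisms, with quotient maps $\pi'\colon E'\to\bbP^1$ and $\pi\colon E\to\bbP^1$. Choose the coordinate $z$ on the target of $\pi$ so that $0$ and $\infty$ are not branch values. An equivariant isogeny $\alpha\colon E'\to E$ of degree $d$ descends to a rational function $\varphi$ of degree $d$ satisfying
\[
\varphi\circ\pi'=\pi\circ\alpha.
\]
Since $\alpha$ is unramified, every critical value of $\varphi$ is a branch value of $\pi$, and every local degree of $\varphi$ is at most $r$.

Write $\varphi=\varphi_0/\varphi_\infty$ as a quotient of binary forms of degree $d$. Identify $\bbP^2$ with the space of unordered pairs $\{x,y\}$ of points of $\bbP^1$. Ternary forms of degree $d$ are then the symmetric forms of bidegree $(d,d)$ in $x$ and $y$. Define $L_\alpha=\{D_\lambda\}_{\lambda\in\bbP^1}$ by
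\[
D_\lambda:\quad\varphi_0(x)\varphi_0(y)=\lambda\,\varphi_\infty(x)\varphi_\infty(y).
\]

\begin{lemma}\label{lem:pencil}
The family $L_\alpha$ is a pencil of degree $d$ with $d^2$ distinct base points. Each of $D_0$ and $D_\infty$ is a union of $d$ lines. If $r=2$, every member is reduced and has only nodes as singularities, and $D_\lambda$ is smooth unless $\lambda$ is $0$, $\infty$, or a product of two branch values of $\pi$.
\end{lemma}

\begin{proof}
The pairs containing a given point $\xi\in\bbP^1$ form a line, and no three such lines are concurrent. The function $\varphi$ has $d$ distinct zeros and $d$ distinct poles, and $D_0$ and $D_\infty$ are the unions of the corresponding lines. They meet transversally in the $d^2$ pairs consisting of a zero and a pole. Hence every member is smooth at the base points. By Bertini's Theorem, the general member is smooth and therefore irreducible.

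Suppose $r=2$ and $\lambda\neq0,\infty$. Let $\{x_0,y_0\}\in D_\lambda$ not be a base point. Near this point, $D_\lambda$ is a level set of $\log\varphi(x)+\log\varphi(y)$.

If $x_0\neq y_0$, then $x,y$ are local coordinates. The point is singular only if $x_0$ and $y_0$ are both critical points of $\varphi$. In that case $\lambda$ is a product of two branch values, and the singularity is a node because both local degrees equal two.

If $x_0=y_0$, center the coordinate there and write $\log\varphi(x)=c_0+c_1x+c_2x^2+\cdots$, where $(c_1,c_2)\neq(0,0)$. In the local coordinates $e_1=x+y$ and $e_2=xy$, the linear part of our function is $c_1e_1-2c_2e_2$. So the point is smooth.
\end{proof}

Further split members arise when the involution $z\mapsto\lambda/z$ lifts to $E$.

\begin{lemma}\label{lem:lift}
Let $\lambda\in\bbC^*$. Suppose that $\pi(\varepsilon u+\tau)=\lambda/\pi(u)$ for all $u\in E$, where $\tau\in E$ and $\varepsilon$ is a group automorphism of $E$. Suppose also that $\varepsilon\alpha=\alpha\varepsilon'$ for a group automorphism $\varepsilon'$ of $E'$. Then $D_\lambda$ is $2r$-split. If $\varepsilon'=-1$, then $D_\lambda$ is $r$-split.
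\end{lemma}

\begin{proof}
The pair $\{\pi'(u),\pi'(u')\}$ lies on $D_\lambda$ exactly when
\[
\pi(\alpha u')=\lambda/\pi(\alpha u)=\pi(\alpha\varepsilon'u+\tau)
\]
in $\bbP^1$. This means that $\alpha(\zeta u'-\varepsilon'u)=\tau$ for some $r$-th root of unity $\zeta$. Since $\pi'(\zeta u')=\pi'(u')$, the support of $D_\lambda$ is the union of the images of the morphisms
\[
\iota_c\colon E'\to\bbP^2,\qquad u\mapsto\{\pi'(u),\pi'(\varepsilon'u+c)\},\qquad c\in\alpha^{-1}(\tau).
\]
The pullback of $\calO(1)$ under $\iota_c$ has degree $2r$, so each image has degree at most $2r$. If $\varepsilon'=-1$, then $\iota_c(c-u)=\iota_c(u)$. In this case $\iota_c$ has degree at least two onto its image, which therefore has degree at most $r$.
\end{proof}

\begin{theorem}\label{thm:examples}
Let $d\geq1$. There is a pencil of plane curves of degree $d$ with $d^2$ distinct base points and
\begin{enumerate}
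\item four $2$-split members, for every $d$;
\item five $3$-split members, if $d=a^2+ab+b^2$ with $a,b\in\bbZ$;
\item six $4$-split members, if $d=a^2+b^2$ with $a,b\in\bbZ$.
\end{enumerate}
In part (3), two of the six members are $1$-split and two others are $2$-split. All six are reduced with at most nodes, and every other member is smooth.
\end{theorem}

\begin{proof}
In each case, $D_0$ and $D_\infty$ are $1$-split by Lemma \ref{lem:pencil}.

\noindent\underline{Part (1)}: Let $E$ be the smooth projective model of $w^2=z^4-1$, with origin $(z,w)=(1,0)$, and let $\pi=z$. Then $\pi$ is the quotient by $\pm1$. Its ramification points form the group $E[2]$, and its branch values are the fourth roots of unity.

For each nonzero $\tau\in E[2]$, the map $u\mapsto\tau-u$ descends to a M\"obius transformation. The three transformations so obtained induce the three double transpositions of the branch values. The maps $z\mapsto\pm i/z$ also induce double transpositions. A M\"obius transformation is determined by its values at three points, so these two maps are among the three.

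Let $\alpha\colon E'\to E$ be any isogeny of degree $d$; one is given by a sublattice of index $d$ in the period lattice of $E$. Lemma \ref{lem:lift}, with $r=2$ and $\varepsilon=\varepsilon'=-1$, shows that $D_i$ and $D_{-i}$ are $2$-split.

\noindent\underline{Part (2)}: Let $E$ be the cubic $w^3=z^3-1$, with origin $(1,0)$, and let $\pi=z$. The cube roots of unity act on $w$ and fix the origin, so $E\cong\bbC/\bbZ[\omega]$ with $\omega=e^{2\pi i/3}$. Their fixed points form a subgroup $T$ of order three. It lies over the branch values, which are the cube roots of unity.

For $\tau\in T$, the map $u\mapsto\tau-u$ commutes with the action and so descends to a M\"obius transformation. These three transformations induce the three transpositions of the branch values. Hence they are the maps $z\mapsto\lambda/z$ with $\lambda^3=1$. Take $E'=E$ and $\alpha=a-b\omega$, which has degree $d$. By Lemma \ref{lem:lift} with $r=3$, the three members $D_\lambda$ with $\lambda^3=1$ are $3$-split.

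\noindent\underline{Part (3)}: Return to the curve of part (1). The maps $z\mapsto\pm1/z$ lift to the automorphisms $(z,w)\mapsto(\pm1/z,\,iw/z^2)$. The first fixes the origin and has order four, so $E\cong\bbC/\bbZ[i]$. Both lifts therefore have the form $u\mapsto\varepsilon u+\tau$, with $\varepsilon$ a unit of $\bbZ[i]$.

Take $E'=E$ and $\alpha=a+bi$, which has degree $d$ and commutes with $\varepsilon$. By Lemma \ref{lem:lift}, $D_1$ and $D_{-1}$ are $4$-split. The members $D_{\pm i}$ are $2$-split by part (1). A product of two branch values is a fourth root of unity, so the remaining claims follow from Lemma \ref{lem:pencil}.
\end{proof}

\begin{example}\label{ex:quintic}
We work out part (3) for $d=5$. Put $\eta=-1+2i$ and $\varphi(x)=x(x^4+\eta)/(\eta x^4+1)$. The identities
\[
\varphi(ix)=i\varphi(x),\qquad\varphi(x)-1=\frac{(x-1)\bigl(x^2+(1-i)x+1\bigr)^2}{\eta x^4+1}
\]
show that $(\varphi^4-1)/(x^4-1)$ is a square, so $\varphi$ is induced by an endomorphism of $E$. Set $e_1=x+y$, $e_2=xy$ and $P=e_1^4-4e_1^2e_2+2e_2^2$. The member $D_\lambda$ is defined by
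\[
e_2(e_2^4+\eta P+\eta^2)-\lambda(\eta^2e_2^4+\eta P+1).
\]
With $G=e_2^2+(2+2i)\lambda e_2+\lambda^2$, this polynomial equals
\begin{align*}
&(e_2-\lambda)\bigl(G^2+\eta(e_1^2-2e_2)^2\bigr)&&\text{for }\lambda=\pm i,\\
&(e_2-\lambda)\bigl(G^2+\eta e_1^2(e_1^2-4e_2)\bigr)&&\text{for }\lambda=\pm1.
\end{align*}
Table \ref{tab:quintic} lists the six members. Their $48$ nodes account for the whole degree $3(d-1)^2$ of the discriminant of plane quintics.
\end{example}

\begin{table}[!htpb]
\begin{tabular}{|c|c|c|}\hline
$\lambda$ & Components of $D_\lambda$ & Nodes of $D_\lambda$\\ \hline\hline
$0,\ \infty$ & five lines & $10$\\
$\pm i$ & a line and two conics & $8$\\
$\pm1$ & a line and a binodal quartic & $6$\\ \hline
\end{tabular}
\medskip
\caption{The singular members of the pencil in Example \ref{ex:quintic}.}\label{tab:quintic}
\end{table}

\begin{corollary}\label{cor:lower}
If $k\geq4H^2$, then $s_k(V)\geq6$.
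\end{corollary}

\begin{proof}
A general linear projection is a finite morphism $\psi\colon V\to\bbP^2$ with $\psi^*\calO(1)=\calO(H)$. Take a pencil of degree $d$ from Theorem \ref{thm:examples}(3), and move its base points off the branch curve of $\psi$ by a projective transformation. Its pullback is a line in $|dH|$ whose base locus is finite and reduced. By Bertini's Theorem, the general member is smooth. It is connected because it is ample, and so it is irreducible. The pullback of a plane curve of degree at most four has degree at most $4H^2$. Thus we obtain a pencil of degree $dH^2$ with six $k$-split members.
\end{proof}

\section{Sunflowers of components}\label{sec:sunflowers}

By Proposition \ref{prop:euler}, a pencil with seven split members has genus at most linear in its degree. We first show that such a pencil has many components that become disjoint on $X$.

\begin{lemma}\label{lem:disjoint}
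Let $c\geq1$ and put $R=32kc$. Let $L$ be a pencil of degree $d\geq8\beta$ and genus $g\leq cd$ with three $k$-split members. One of the three has distinct components $C_1,\ldots,C_N$ such that
\begin{enumerate}
\item $N\geq d/\bigl(8k\beta(R+1)\bigr)$;
\item the $C_j$ are numerically equivalent on $V$;
\item the $\wt C_j$ are pairwise disjoint and satisfy $-R\leq\wt C_j^2\leq-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:many}, one of the three members, say $D_t=\sum_Ca_CC$, has $n\geq d/(4k)\geq2$ components. Note that $n\leq\sum a_C\leq d$. Every component of $F_t$ has negative self-intersection. By adjunction,
\[
K_X\cdot\wt C+1\geq-\wt C^2-1\geq0
\]
for each component $C$ of $D_t$.

Let $\Theta$ be a component of $F_t$ contracted by $\sigma$. If $\Theta^2=-1$, then $\Theta=E_p$ for some $p$, and $F_t\cdot\Theta=m_p>0$. This is impossible for a curve in a fiber. Hence $\Theta^2\leq-2$ and $K_X\cdot\Theta\geq0$. It follows that
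\[
2g-2=K_X\cdot F_t\geq\sum_Ca_C(K_X\cdot\wt C+1)-d\geq\sum_C(-\wt C^2)-n-d.
\]
So $\sum_C(-\wt C^2)\leq4cd$, and at most $4cd/R=d/(8k)$ components have $\wt C^2<-R$. At least $d/(8k)$ components remain. Among them, there is a set $S$ of at least $d/(8k\beta)$ numerically equivalent curves.

Form a graph on $S$ by joining two curves when their strict transforms meet. If it has $e$ edges, Zariski's Lemma gives
\[
0\geq\Bigl(\sum_{C\in S}\wt C\Bigr)^2\geq-R|S|+2e.
\]
The average degree of the graph is thus at most $R$. By Tur\'an's Theorem, it has an independent set of size at least $|S|/(R+1)$.
\end{proof}

By \eqref{eq:noether}, the multiplicity vectors of these curves have bounded length and equal pairwise inner products. Such a family has a simple structure.

\begin{definition}
Vectors $v_1,\ldots,v_n\in\bbZ^\calB$ form a \emph{sunflower} with \emph{kernel} $\kappa$ if $v_j=\kappa+u_j$, where $\kappa,u_1,\ldots,u_n$ have pairwise disjoint supports.
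\end{definition}

\begin{lemma}\label{lem:sunflower}
Let $Q\geq1$ and $h\geq0$. Suppose $v_1,\ldots,v_N\in\bbZ^\calB$ satisfy $|v_j|^2\leq Q$ for all $j$, and $v_i\cdot v_j=h$ for all $i\neq j$. Then at least $N/(4Q^2)-2$ of these vectors form a sunflower.
\end{lemma}

\begin{proof}
We may assume $N>8Q^2$. Fix $p\in\calB$, let $w$ be the mean of the entries $v_{1,p},\ldots,v_{N,p}$, and set $x_j=v_{j,p}-w$. Since $\sum_jx_j=0$, the $p$-th entry of $\sum_jx_jv_j$ is $|x|^2$, and
\[
|x|^4\leq\Bigl|\sum_jx_jv_j\Bigr|^2=h\Bigl(\sum_jx_j\Bigr)^2+\sum_jx_j^2\bigl(|v_j|^2-h\bigr)\leq Q|x|^2.
\]
Hence $|x|^2\leq Q$. Let $\kappa_p$ be an integer nearest to $w$. If $v_{j,p}\neq\kappa_p$, then $|x_j|\geq1/2$. Consequently,
\begin{equation}\label{eq:few}
\#\{j\mid v_{j,p}\neq\kappa_p\}\leq4Q\qquad\text{for every }p\in\calB.
\end{equation}

Each $v_j$ has at most $Q$ nonzero entries. By \eqref{eq:few}, each element of $\supp\kappa$ lies in the support of at least $N-4Q\geq N/2$ of the $v_j$. So $|\supp\kappa|\leq2Q$. Discard every $v_j$ that differs from $\kappa$ somewhere on $\supp\kappa$. By \eqref{eq:few}, this removes at most $8Q^2$ vectors.

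For the remaining indices, $u_j=v_j-\kappa$ has at most $Q$ nonzero entries, all outside $\supp\kappa$. Each $p$ lies in the support of at most $4Q$ of the $u_j$. Choose an index, delete it together with all indices $i$ for which $\supp u_i$ meets the chosen support, and repeat. Each step deletes at most $4Q^2$ indices. So at least $(N-8Q^2)/(4Q^2)$ indices are chosen, and they give a sunflower.
\end{proof}

\section{The number of split members: an upper bound}\label{sec:upper}

\subsection{Pencils of small genus}
The next result says that along any sequence of pencils with three $k$-split members and growing degree, the ratio $g/d$ tends to infinity.

\begin{proposition}\label{prop:smallgenus}
For every $c\geq1$, there is a constant $d_1$, depending only on $k$, $\beta$ and $c$, with the following property. If a pencil of degree $d$ and genus $g\leq cd$ has three $k$-split members, then $d\leq d_1$.
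\end{proposition}

\begin{proof}
Put
\[
R=32kc,\qquad Q=\beta+R,\qquad\delta=\frac{1}{32k\beta(R+1)Q^2}.
\]
We may assume $d\geq4/\delta$, and in particular $d\geq8\beta$. Label the three members $D_1,D_2,D_3$ so that $D_1$ contains the curves $C_1,\ldots,C_N$ of Lemma \ref{lem:disjoint}.

\noindent\underline{Step 1: A sunflower.} Let $v_j=v(C_j)$ and $h=C_1^2$. By \eqref{eq:noether} and Lemma \ref{lem:disjoint},
\[
v_i\cdot v_j=h\quad(i\neq j),\qquad h+1\leq|v_j|^2\leq Q.
\]
The entries of the $v_j$ are nonnegative, so $h\geq0$. By Lemma \ref{lem:sunflower}, after renumbering, the vectors $v_j=\kappa+u_j$ for $1\leq j\leq n$ form a sunflower, where
\begin{equation}\label{eq:nlarge}
n\geq\delta d-2\geq\delta d/2\geq2.
\end{equation}
Since the supports are disjoint, $|\kappa|^2=v_1\cdot v_2=h$. Hence each $u_j$ is nonzero. Its entries lie between $0$ and $k$.

\noindent\underline{Step 2: Blowing up the kernel.} The support of $\kappa$ is the set of base points lying on both $C_1$ and $C_2$. If it contains a point $q$, it contains every point to which $q$ is infinitely near. We may therefore blow up these points first and factor $\sigma$ as $X\to Y\to V$.

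Let $A_j\subset Y$ be the strict transform of $C_j$, for $1\leq j\leq n$. These curves are numerically equivalent, and $A_i\cdot A_j=h-|\kappa|^2=0$ for all $i$ and $j$. Thus they are pairwise disjoint, and their common class $A$ is nef.

Let $G_t$ be the pushforward of $F_t$ to $Y$. The divisors $G_t$ form a pencil on $Y$, so no two of them share a component. Put $\gamma=A\cdot G_t$. Since $\wt C_j\cdot F_t=0$, for each $j\leq n$ we have
\[
\gamma=C_j\cdot D-\sum_pm_p\kappa_p=\sum_pm_pu_{j,p}\geq1.
\]
Summing over $j$, and using that the $u_j$ have disjoint supports, gives
\begin{equation}\label{eq:gamma}
n\gamma\leq kM.
\end{equation}

\noindent\underline{Step 3: Intersecting the other two members.} For $t=2,3$, let $Z_t$ be the reduced union of the components $\Theta$ of $G_t$ with $A\cdot\Theta>0$. As $A$ is nef and $A\cdot G_t=\gamma$, the curve $Z_t$ has at most $\gamma$ components.

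Each of these components is either exceptional over $V$ or the strict transform of a curve of degree at most $k$. Two distinct curves of this kind have intersection number at most $\beta$. Indeed, the number is at most $\beta$ for two strict transforms, at most $k$ for a strict transform and an exceptional curve, and at most one for two exceptional curves. Therefore
\[
Z_2\cdot Z_3\leq\beta\gamma^2.
\]

Since $\gamma>0$, we can choose a point $q_j\in A_j\cap G_2$ for each $j\leq n$. These points are distinct because the $A_j$ are disjoint. The point $q_j$ lies on $G_1$ and $G_2$, so it lies on every member of the pencil, including $G_3$. A component of $G_2$ or $G_3$ through $q_j$ meets $A_j$ and is different from it, so it has positive intersection with $A$. Hence $q_j\in Z_2\cap Z_3$. As $Z_2$ and $Z_3$ share no component, we conclude that $n\leq\beta\gamma^2$.

Combining this with \eqref{eq:nlarge}, \eqref{eq:gamma} and Proposition \ref{prop:euler}(1) gives
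\[
(\delta d/2)^3\leq n^3\leq\beta(n\gamma)^2\leq\beta k^2M^2\leq\beta k^2(2c+\beta)^2d^2.
\]
So we may take $d_1=8\beta k^2(2c+\beta)^2/\delta^3$, which exceeds $4/\delta$.
\end{proof}

\subsection{The threshold}
We can now answer \ref{eq:problem}.

\begin{theorem}\label{thm:main}
Let $V$ be a smooth complex projective surface with a very ample divisor $H$, and let $k\geq1$.
\begin{enumerate}
\item There is a constant $d_0=d_0(V,H,k)$ such that every pencil on $V$ of degree greater than $d_0$ has at most six $k$-split members.
\item If $k\geq4H^2$, there are pencils on $V$ of arbitrarily large degree with exactly six $k$-split members.
\end{enumerate}
In particular, $s_k(V)=6$ for $k\geq4H^2$, and $s_k(\bbP^2)=6$ for $k\geq4$.
\end{theorem}

\begin{proof}
A pencil with seven $k$-split members has $g\leq9\beta d$ by Proposition \ref{prop:euler}. Proposition \ref{prop:smallgenus} with $c=9\beta$ then bounds its degree. This proves part (1). Part (2) follows from part (1) and Corollary \ref{cor:lower}.
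\end{proof}

\begin{remark}
The value of $d_0$ given by the proof is a polynomial in $k$ and $\beta$. For the plane, it is a polynomial in $k$. It is far larger than the quadratic bound of \cite{Sul} for pencils with $d^2$ distinct base points, and we have not tried to optimize it.
\end{remark}

\section{Concluding Remarks}\label{sec:conclusion}

\subsection{Free quotients of fundamental groups}
We use the following consequence of a theorem of Arapura \cite[Proposition V.1.7]{Ara}. Let $U$ be a smooth quasi-projective variety whose fundamental group surjects onto a free group of rank $r\geq2$. Then there is a surjective morphism with connected general fiber from $U$ to a smooth curve $\Sigma$ with $b_1(\Sigma)\geq r$.

\begin{corollary}\label{cor:free}
Let $V$ be simply connected and let $C\subset V$ be a reduced $k$-split curve, with arbitrary singularities. If $\pi_1(V\setminus C)$ surjects onto a free group of rank $r\geq6$, then $C$ contains the supports of $r+1$ members of a pencil of degree at most $d_0$.
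\end{corollary}

\begin{proof}
Apply the statement above to $U=V\setminus C$. Since $V$ is simply connected, $\Sigma$ is the complement in $\bbP^1$ of at least $r+1$ points. The morphism defines a pencil on $V$ whose members over these points are supported on $C$. These members are $k$-split, so Theorem \ref{thm:main} applies.
\end{proof}

In the setting of \cite{CL}, this gives finiteness from rank six on. Rank five does not suffice. The union of the six members in Theorem \ref{thm:examples}(3) has only nodes and ordinary sextuple points. The pencil maps the fundamental group of its complement onto the free group of rank five, sending meridians to meridians. For $d>k$ this curve is not a union of members of a pencil of degree at most $k$, since such a union would have a point of multiplicity at least $6d/k>6$.

\subsection{Hypersurfaces}
Restricting a pencil of hypersurfaces in $\bbP^n$, $n\geq2$, to a general plane preserves its degree, its $k$-split members and, by Bertini's Theorem, the irreducibility of its general member. Hence Theorem \ref{thm:main}(1) holds in $\bbP^n$ with the same constant $d_0$ as in the plane. Cones over the pencils of Theorem \ref{thm:examples} show that six is again attained for $k\geq4$.

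\subsection{The total order of reducibility}
The \emph{total order of reducibility} of a plane pencil is $\rho=\sum_t(n_t-1)$, where $n_t$ is the number of distinct components of $D_t$. It is at most $d^2-1$; see \cite{BC}. The Fermat pencils and Ruppert's pencils have $\rho=3(d-1)$. Our examples exceed this value by a constant factor.

\begin{corollary}
If $d$ is odd and a sum of two squares, there is a plane pencil of degree $d$ with $\rho\geq7(d-1)/2$.
\end{corollary}

\begin{proof}
We have $d\equiv1\pmod4$. The six members in Theorem \ref{thm:examples}(3) are reduced. So two have $d$ components, two have at least $(d+1)/2$, and two have at least $(d+3)/4$. Thus $\rho\geq2(d-1)+(d-1)+(d-1)/2$.
\end{proof}

\subsection{Toward conics and cubics}
Our results do not determine $s_k(\bbP^2)$ for $k\leq3$. For conics and cubics, they give
\[
4\leq s_2(\bbP^2)\leq6,\qquad5\leq s_3(\bbP^2)\leq6.
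\]
To leading order, the count in Proposition \ref{prop:euler} assigns the same contribution to a $k$-split member for every fixed $k$, so it cannot separate these cases. The Fermat pencils and Theorem \ref{thm:examples} show that $s_k(\bbP^2)\geq\min(k+2,6)$ for all $k$. We ask whether equality always holds.

\end{document}
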